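\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}

\title{Self-Comprehension meets the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short model-theoretic proof of a theorem of Pakhomov and Visser: if
$T$ is consistent and finitely axiomatized, then its predicative extension
$\PC(T)$ has no one-dimensional interpretation in $T$. The proof is a form of
Berry's paradox. It rests on the pigeonhole principle and the back-and-forth
characterization of quantifier rank. It uses no forcing, no coding of syntax,
and no incompleteness theorem.
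\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of an impossibility result of Pakhomov and
Visser \cite{PV}. Let $\PC(T)$ be the result of adding to a theory $T$ a sort of
classes, with comprehension for formulas that do not quantify over classes. The
result says that a consistent finitely axiomatized $T$, however weak, never
interprets $\PC(T)$ one-dimensionally.

The only earlier proof known to us is the one in \cite{PV}, which is a reduction
to the Second Incompleteness Theorem. It first makes $T$ sequential by forcing,
and then carries predicative comprehension through the forcing. Next it invokes
two facts about finitely axiomatized sequential theories $U$ from
\cite{Visser09}: $\PC(U)$ is finitely axiomatizable, and it interprets
$\mathsf{S}^1_2+\mathsf{Con}(U)$, where $\mathsf{S}^1_2$ is Buss's bounded
arithmetic. Finally, it verifies in $\mathsf{S}^1_2$ that forcing preserves
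consistency and applies G\"odel's theorem in its version for interpretations.
Pakhomov and Visser ask for a more direct proof, free of arithmetization.

We give such a proof, and it needs none of the steps just listed. Here is the
idea. If $T$ interprets $\PC(T)$, then each model $M$ of $T$ can speak about
finite sets and about the models of $T$ inside $M$. There are boundedly many
types of quantifier rank $n$, so in each of these inner models some finite set
has the same type as a smaller one. Let $\mu(M)$ be the least size at which this
happens inside $M$. When we pass to an inner model, $\mu$ cannot decrease. Since
$\mu$ is bounded, we can find a model $N$ that itself confuses a set of size
$\mu(N)$ with a smaller set. But sameness of type is witnessed by a
back-and-forth system, so one fixed formula, which receives $n$ as a parameter,
tells these two sets apart. We take $n$ to be the rank of that formula.

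The proof consists of three lemmas and a counting argument.
Section~\ref{multi}, which is not needed for it, deduces the multi-dimensional
version of the theorem.

\subsection*{Genesis of the Argument}
Three ingredients come from \cite{PV}: iterating $\PC$ to obtain tuples, class
models in which equality is a congruence, and the theory of $d$-tuples in
Section~\ref{multi}. We prove what we need about them. Descent through models
inside models is the method of the proofs of the Second Incompleteness Theorem
by Kreisel (see \cite{Smorynski}) and Jech \cite{Jech}; starting from an
extremal model is a feature of \cite{AB,Visser18}. The closest relatives of our
counting argument are the proofs of that theorem from Berry's paradox by Kikuchi
\cite{Kikuchi} and by Kritchman and Raz \cite{KR}. All these proofs work with
coded syntax. In its place we use a back-and-forth system whose length is given
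by a set in the model, a device familiar from the proof of Lindstr\"om's theorem
\cite{Lindstrom}.

\section{Preliminaries}

Our setting is that of \cite{PV}. Theories are first-order, have equality, and
have a finite relational signature. The theory $\PC(U)$ has a sort of objects
and a sort of classes. Its axioms are those of $U$ relativized to the objects,
extensionality for classes, and
\[
\exists X\,\forall y\,(y\in X\leftrightarrow\varphi(y)),
\]
where $\varphi$ quantifies over objects only and may have object and class
parameters other than $X$. We regard $\PC(U)$ as a one-sorted theory whose
universe is partitioned into the two nonempty sorts. Thus the operation can be
iterated, with fresh symbols at each step, to give theories $\PC^k(U)$.

Interpretations may be relative, may have parameters, and need not preserve
equality. In semantic terms, a $d$-dimensional interpretation of $V$ in $U$
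consists of a formula $\pi(\bar p)$, whose solutions are the \emph{admissible}
parameters, and of formulas defining from $\bar p$ a set of $d$-tuples,
relations on this set, and a congruence. Every model of $U$ must have admissible
parameters, and for all such parameters the quotient must be a model of $V$. If
there is such an interpretation, we write $U\rhd_d V$. By composition, $\rhd_1$
is transitive.

Let $N$ be a structure for a finite signature of predicates and constants. For
tuples $\bar a,\bar b$ of the same length, $\bar a\equiv_n\bar b$ means that
they satisfy in $N$ the same formulas of quantifier rank at most $n$. In
particular, $\equiv_0$ is agreement on atomic formulas. We use two textbook
facts, due to Fra\"\i ss\'e and Ehrenfeucht (see \cite[Chapter~3]{Libkin}).
\begin{enumerate}
\item[(F1)] The number of $\equiv_n$-classes of pairs in $N$ has a finite bound
that depends only on $n$ and the signature.
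\item[(F2)] $\bar a\equiv_{n+1}\bar b$ iff
$\forall u\,\exists v\;(\bar a,u)\equiv_n(\bar b,v)$ and
$\forall v\,\exists u\;(\bar a,u)\equiv_n(\bar b,v)$.
\end{enumerate}
Throughout, ``finite'' and ``natural number'' have their ordinary meaning in the
metatheory. We never need to define these notions in a model.

Here is the result to be proved.

\begin{theorem}[Pakhomov and Visser]\label{main}
If $T$ is consistent and finitely axiomatized, then $T\rhd_1\PC(T)$ fails.
\end{theorem}

From here to the end of Section~\ref{mainproof} we assume, for a contradiction,
that $T$ is consistent, finitely axiomatized, and $T\rhd_1\PC(T)$. We fix
$r\ge3$ that bounds the arities of the predicates of $T$.

\section{Predicative Comprehension and Relations}

A \emph{predicative structure} is a many-sorted structure
$H=(A,\Rel_1,\dots,\Rel_r,\Fam)$, with the membership relations between its
sorts, where $\Rel_j\subseteq\mathcal P(A^j)$ and
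$\Fam\subseteq\mathcal P(\Rel_3)$. We call the elements of $A$
\emph{individuals}, those of the $\Rel_j$ \emph{relations} (\emph{sets}, if
$j=1$), and those of $\Fam$ \emph{families}. We require:
\begin{enumerate}
\item[(C)] Suppose $\varphi$ quantifies over individuals only, and its
parameters are individuals and relations. If $\varphi$ defines a subset of
$A^j$, where $j\le r$, then this subset is in $\Rel_j$. If $\varphi$ defines a
subset of $\Rel_3$, then this subset is in $\Fam$.
\end{enumerate}
In particular, $\Rel_j$ contains all finite subsets of $A^j$.

\begin{lemma}\label{structure}
There is a one-dimensional interpretation that defines, in every model of $T$
and for all admissible parameters, a predicative structure with the following
property: $A$ is infinite and is the universe of a model of $T$ whose relations
belong to the $\Rel_j$.
\end{lemma}

\begin{proof}
First, $U\rhd_1V$ implies $\PC(U)\rhd_1\PC(V)$. Indeed, apply the given
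interpretation to the objects, and take as classes those classes that are
contained in its domain and closed under its congruence. Comprehension is
inherited, since object quantifiers are translated by object quantifiers. Hence
$\PC^k(T)\rhd_1\PC^{k+1}(T)$ for all $k$, and so $T\rhd_1\PC^{2r}(T)$. It
remains to define the required structure, uniformly, in a model of
$\PC^{2r}(T)$.

Such a model is a chain $A_0\subseteq A_1\subseteq\dots\subseteq A_{2r}$, where
$A_0\models T$ and $A_{i+1}$ consists of $A_i$ and the classes over $A_i$. Put
$A=A_0$ and $\ell=2r-2$. Any $u,v\in A_i$ have a Kuratowski pair
$\{\{u\},\{u,v\}\}$ in $A_{i+2}$. Iterated pairing gives, for each $j\le r$, an
injection of $A^j$ into $A_{2j-2}\subseteq A_\ell$ that is definable in
$A_\ell$. We identify $A^j$ with its image. Let $\Rel_j$ consist of the classes
over $A_\ell$ contained in $A^j$, and let $\Fam$ consist of the classes over
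$A_{\ell+1}$ contained in $\Rel_3$. (The sorts $\Rel_j$ share the empty class,
which is harmless for translating many-sorted formulas.) Comprehension over
$A_\ell$ gives the first half of (C) and puts the relations of $A_0$ in the
$\Rel_j$. Comprehension over $A_{\ell+1}$ gives the second half.

Finally, $T$ has no finite models, so $A$ is infinite. For a finite model of $T$
would interpret a model of $\PC(T)$ no larger than itself, and the objects of
the latter would form a strictly smaller model of $T$.
\end{proof}

We fix this interpretation. Let $L$ be the signature of $T$ together with
constants $\bar p$ for the parameters, and let $\tau$ be the conjunction of
$\pi(\bar p)$ and the axioms of $T$. From now on, a \emph{model}, without
further qualification, is an $L$-structure satisfying $\tau$. Each model $M$
determines a predicative structure $H(M)$, and each formula about $H(M)$ has a
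translation into $L$ that does not depend on $M$.

We write $|a|_M=m$ if $a\in M$ represents a finite set of $H(M)$ with exactly
$m$ elements. By Lemma~\ref{structure}, every natural number is $|a|_M$ for
some $a\in M$.

\section{Models inside Models}

A \emph{presentation} in $H(M)$ consists of a nonempty set $D$, a relation on
$D$ for each predicate of $T$, and a congruence $E$ for these relations, all
belonging to $H(M)$, together with an element of $D$ for each constant of $L$.
It presents the $L$-structure $D/E$. A model is \emph{inside} $M$ if it is
isomorphic to a structure presented in $H(M)$.

\begin{lemma}\label{inside}
Every model has a model inside it. If $K$ is inside $N$ and $N$ is inside $M$,
then $K$ is inside $M$.
\end{lemma}

\begin{proof}
For the first claim, take the model of $T$ on $A$ given by
Lemma~\ref{structure}, let $E$ be the identity, and choose admissible parameters
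in this model.

For the second, we may assume that $N=D/E$ is presented in $H(M)$. The finitely
many components of a presentation of $K$ in $H(N)$ are represented by elements
of $N$. Since our interpretation is one-dimensional, $K$ is therefore isomorphic
to a quotient of a subset of $N$, where the subset, the relations and the
congruence are definable in $N$ with parameters. Their preimages under the map
$D\to N$ have arity at most $r$. They are definable from the presentation of $N$
and finitely many individuals by quantifying over $D$. So, by (C), they belong
to $H(M)$. Together with representatives for the constants of $K$, they present
$K$.
\end{proof}

An \emph{$n$-collision of size $m$} in a model $N$ is a triple $c,a,b\in N$ such
that
\[
|c|_N=n,\qquad |a|_N<|b|_N=m,\qquad (c,a)\equiv_n(c,b)\ \text{ in $N$}.
\]
Let $S_n(M)$ be the set of all sizes of $n$-collisions in models inside $M$. The
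point of the next lemma is that a single formula works for all $n$.

\begin{lemma}\label{formula}
There is an $L$-formula $\beta(z,x)$ such that, for every model $M$ and all
$z,x\in M$ with $|z|_M=n$ and $|x|_M=m$,
\[
M\models\beta(z,x)\quad\text{iff}\quad m\in S_n(M).
\]
\end{lemma}

\begin{proof}
We describe a formula about $H(M)$ with set variables $Z,X$, and let $\beta$ be
its translation. The formula says that there are a presentation of a structure
$N=D/E$, elements $c,a,b\in D$, and a set $Y\subsetneq X$ such that
\begin{enumerate}
\item[(i)] $N\models\tau$;
\item[(ii)] $|c|_N=|Z|$, $|a|_N=|Y|$ and $|b|_N=|X|$;
\item[(iii)] $(c,a)\equiv_{|Z|}(c,b)$ in $N$.
\end{enumerate}
Here elements of $D$ also stand for their images in $N$. For finite $Z$ and $X$
this statement is equivalent to $|X|\in S_{|Z|}(M)$. We must express each of
(i)--(iii) by a fixed formula that is correct whenever $Z$ and $X$ are finite.

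\smallskip
(i) Any given $L$-formula can be evaluated in $N$ by restricting its quantifiers
to $D$ and replacing its symbols, including equality, by the components of the
presentation. In particular this applies to $\tau$.

\smallskip
(ii) Let $\varepsilon(u,c)$ and $u\approx v$ be the $L$-formulas that translate
``$u$ is an individual in the set $c$'' and equality of individuals. We express
$|c|_N=|Z|$ by saying that $c$ represents a set of $H(N)$ and that there is a
function $g\colon Z\to D$ in $\Rel_2$ with two properties. First,
$N\models\varepsilon(g(i),c)$ for all $i\in Z$. Second, whenever
$N\models\varepsilon(u,c)$, there is exactly one $i\in Z$ with
$N\models g(i)\approx u$. Such a $g$ induces a bijection between $Z$ and the set
represented by $c$. Conversely, a bijection lifts to such a $g$, which is in
$\Rel_2$ because it is finite. The other two equations are treated in the same
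way.

\smallskip
(iii) A \emph{position} is a relation $f\in\Rel_3$ that is the graph of a
partial function $i\mapsto(u_i,v_i)$ from $Z$ to $D^2$. Call $f$ \emph{safe} if
\[
N\models\alpha(s_1,\dots,s_r)\leftrightarrow\alpha(s'_1,\dots,s'_r)
\]
for every atomic $L$-formula $\alpha$ with variables among $x_1,\dots,x_r$ and
all pairs $(s_1,s'_1),\dots,(s_r,s'_r)$ taken, with repetitions allowed, from
$(c,c)$, $(a,b)$ and the values of $f$. There are finitely many such $\alpha$,
so safety is expressed by one formula. We express (iii) by saying that there is
a family $F$ of safe positions such that $\emptyset\in F$ and
\begin{enumerate}
\item[($*$)] for all $f\in F$, $i\in Z\setminus\dom f$ and $u\in D$, there are
$v,v'\in D$ such that $f\cup\{(i,u,v)\}\in F$ and $f\cup\{(i,v',u)\}\in F$.
\end{enumerate}

To see that this is correct, let $n=|Z|$. For a position $f$ whose domain has
$k$ elements $i_1,\dots,i_k$, consider the condition
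\begin{equation}\tag{$\dagger$}
(c,a,u_{i_1},\dots,u_{i_k})\equiv_{n-k}(c,b,v_{i_1},\dots,v_{i_k}).
\end{equation}
It does not depend on the order in which the domain is listed.

Suppose $F$ is a family as described. Then every $f\in F$ satisfies ($\dagger$),
by downward induction on $k$. For $k=n$ this is safety, and the induction step
follows from ($*$) and (F2). Taking $f=\emptyset$ gives (iii).

Conversely, suppose (iii) holds, and let $F$ consist of all positions satisfying
($\dagger$). These positions are safe, $\emptyset$ is one of them, and ($*$)
holds by (F2). It remains to see that $F\in\Fam$. For each $k\le n$, unfolding
(F2) $n-k$ times turns ($\dagger$) into a formula with quantifiers over $D$
only. So ``$f$ is a position with exactly $k$ triples, and they satisfy
($\dagger$)'' can be written with quantifiers over individuals only. The
disjunction of these formulas over $k\le n$ defines $F$, and (C) applies.
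\end{proof}

\begin{remark}
The formula defining $F$ in the last paragraph grows with $n$, but it is not a
part of $\beta$. Comprehension allows $\beta$ to replace it by a single
quantifier over families.
\end{remark}

\section{Proof of the Main Theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be the quantifier rank of $\beta$. By (F1), there is a number $t$ such
that every model has at most $t$ classes of pairs modulo $\equiv_n$. We argue in
five steps.
\begin{enumerate}
\item Every model $N$ has an $n$-collision of size at most $t$. Indeed, choose
$c,a_0,\dots,a_t$ with $|c|_N=n$ and $|a_i|_N=i$. By the pigeonhole principle,
$(c,a_i)\equiv_n(c,a_j)$ for some $i<j\le t$.
\item Every model $M$ has a model inside it (Lemma~\ref{inside}). Hence
$\mu(M)=\min S_n(M)$ exists and is at most $t$.
\item Models exist, since $T$ is consistent. Choose $M$ with $\mu(M)$ as large
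as possible. Then choose a model $N$ inside $M$ with an $n$-collision $c,a,b$ of
size $\mu(M)$.
\item By Lemma~\ref{inside}, $S_n(N)\subseteq S_n(M)$, so $\mu(N)\ge\mu(M)$. By
the choice of $M$, equality holds. Thus $|a|_N<|b|_N=\min S_n(N)$.
\item By Lemma~\ref{formula}, applied to $N$, we have $N\models\beta(c,b)$ and
$N\models\lnot\beta(c,a)$.
\end{enumerate}
Since $\beta$ has quantifier rank $n$, the last step contradicts
$(c,a)\equiv_n(c,b)$.
\end{proof}

\section{The Multi-dimensional Case}\label{multi}

The theory $\PC_{\le d}(T)$ is defined like $\PC(T)$, but with a sort of $j$-ary
classes for each $1\le j\le d$. The following generalization is obtained in
\cite{PV} by adapting the proof of the one-dimensional case. It can also be
deduced from the statement of Theorem~\ref{main}.

\begin{theorem}[Pakhomov and Visser]
If $T$ is consistent and finitely axiomatized, then $T\rhd_d\PC_{\le d}(T)$
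fails.
\end{theorem}

\begin{proof}
For $M\models T$, equip $M^d$ with a predicate for the diagonal, a copy of $M$
on the diagonal, and the graphs of the $d$ projections to the diagonal. Up to
isomorphism, these structures are the models of a consistent finitely
axiomatized theory $U$. Its axioms say that the predicates of $T$ are confined
to the diagonal and satisfy $T$ there, that the projections fix the diagonal
pointwise, and that together they form a bijection from the universe to the
$d$-th power of the diagonal. Suppose $T\rhd_d\PC_{\le d}(T)$. Then
$U\rhd_1\PC_{\le d}(T)$. We show that $\PC_{\le d}(T)\rhd_1\PC(U)$, which
contradicts Theorem~\ref{main} for $U$.

The $d$-ary classes with one element give a one-dimensional interpretation of
$U$ in $\PC_{\le d}(T)$ whose domain omits the empty class. By composition, we
get a one-dimensional interpretation of $U$ in $U$ whose domain is always a
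proper subset of the universe. Now take a model of $\PC_{\le d}(T)$ with object
part $M$, and apply this interpretation to $M^d$. We obtain $D/E\models U$ with
$D\subsetneq M^d$. Take further parameters $e\in M^d\setminus D$. Represent each
$u\in D$ by the $d$-ary class $\{u,e\}$, and take as classes the $d$-ary classes
contained in $D$ and closed under $E$. The two sorts are disjoint, since only
the members of the first contain $e$. A quantifier over $D$ amounts to $d$
object quantifiers, so comprehension is inherited. This interprets $\PC(U)$.
\end{proof}

\section{Questions and Perspectives}

Visser \cite[Section~1.1]{Visser18} records a problem of Kraj\'\i\v{c}ek: to
show that a consistent finitely axiomatized sequential theory $T$ does not
interpret $\PC(T)$, without passing through the Second Incompleteness Theorem.
A sequential theory codes tuples, so every interpretation in it can be made
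one-dimensional. Hence the proof above meets this demand as well. We do not
claim that it avoids diagonalization in the broad sense of \cite{Visser18},
since we apply $\beta$ to a set whose size is the quantifier rank of $\beta$.
Nor does it recover the results of \cite{PV} on forcing-interpretations, which
have their own interest.

Finite axiomatizability entered at just one point, in expressing clause (i) of
Lemma~\ref{formula}. Pakhomov and Visser also ask about theories axiomatized by
finitely many schemes, where the schemes are extended to all classes. There one
would require an inner model to satisfy the schemes for all classes of the outer
model. The proof of Lemma~\ref{inside} then breaks down, because $M$ may have
more subsets of $K$ than $N$ has. This leaves a question:
\begin{enumerate}
\item Is there a transitive notion of inner model for which the argument of
Section~\ref{mainproof} applies to theories axiomatized by schemes?
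\end{enumerate}

\end{document}
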